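\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\cO{\mathcal O}
\def\vv{\mathbf 1}

\title{\bf The E-series subalgebras of the $A_1$ lattice vertex operator
algebra: generators and automorphisms from matrix coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} Let $V$ be the vertex operator algebra (VOA) of
the $A_1$ root lattice, and let $G\leq Aut(V)\cong PSL(2,\C)$ be
isomorphic to $Alt_4$, $Sym_4$ or $Alt_5$. Dong, Griess and Ryba [DGR]
found generators for $V^G$ and, with the help of a computer, proved that
$Aut(V^G)\cong N_{Aut(V)}(G)/G$. We give a short proof of both results by
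hand. The formula for the automorphism group is obtained for all finite
$G$ at once, and in the three cases above a single primary vector,
together with the Virasoro element, is shown to generate $V^G$.

\section{Introduction}

Let $V=V_{L_2}$ be the VOA of the root lattice of type $A_1$ and put
$K=Aut(V)\cong PSL(2,\C)$. For a finite subgroup $G$ of $K$, generators
and automorphisms of $V^G$ were determined in [DG] when $G$ is cyclic or
dihedral, and in [DGR] when $G$ is tetrahedral, octahedral or
icosahedral. The proof in [DGR] follows the signs by which an automorphism
multiplies the basic polynomial invariants of $G$. It needs four
statements about Clebsch--Gordan projections, which are checked by
machine modulo $101$ and then lifted to characteristic $0$.

Here we work instead with the functions $g\mapsto\xi(gu)$ on $K$, where
$u\in V^G$ and $\xi\in V^*$. They span the coordinate ring of $K/G$.
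Comparing coefficients in the identity $gY(u,z)w=Y(gu,z)gw$ shows that a
subVOA of $V^G$ gives a subalgebra of this ring, and that an automorphism
of $V^G$ gives a homomorphism from the ring to $\C$. Such a homomorphism
is a point of $K/G$, and this determines $Aut(V^G)$. The result on
generators comes from embedding $K/G$ as the closed orbit of one binary
form.

These ideas have several sources. Recovering a group from the
homomorphisms of its algebra of matrix coefficients is classical Tannaka
duality. Lemma \ref{indep} is due to Dong and Mason [DM, Lemma 3.1]; we
include a proof. The closest argument for automorphisms is that of Cui,
Dong, Li and Ren [CDLR, Proposition 3.1]. They use the same lemma to show
that, for a simple VOA $U$ and finite groups $G\leq\Gamma\leq Aut(U)$, a
homomorphism $U^G\to U$ fixing $U^\Gamma$ is induced by an element of
$\Gamma$. In our situation $\Gamma$ is the infinite group $K$, and
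functionals on its coordinate ring take the place of the group algebra.

The closest argument for generators is that of Xu [X]. He passes from the
subalgebra generated by a primary vector of weight $9$, $16$ or $36$ to a
commutative $K$-algebra, and then to a $K$-orbit. That passage rests on
vertex tensor categories, in particular on McRae's equivalence [M]
between a category of Virasoro modules and the representations of $K$.
Generation of $V^{Alt_4}$ by one vector is due to Dong and Jiang (see
[DJ, Theorem 3.3]), and the unitary subalgebras of $V$ are classified in
[CGH]. Thus what we offer is a direct proof, rather than a new
correspondence between subalgebras and orbits. It uses no tensor
categories, no Clebsch--Gordan coefficients and no presentation of a ring
of invariants.

Section 2 contains what we need about $K$ and its finite subgroups. In
Section 3 we apply this to $V^G$.

For the axioms of a VOA and the construction of $V$ we refer to [FLM] and
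[LL]. SubVOAs are understood to contain the vacuum $\vv$ and the Virasoro
element $\omega$, and homomorphisms of VOAs to preserve both.

\section{Matrix coefficients of $PSL(2,\C)$}

We fix some notation.

\medskip
\noindent\begin{tabular}{ll}
$K$ & The group $PSL(2,\C)$.\\
$W_{2m+1}$ & The irreducible $K$-module of binary forms of degree $2m$.\\
$\cO$ & The algebra of regular functions on $K$.\\
$\cO^G$ & The $f\in\cO$ with $f(gh)=f(g)$ for all $g\in K$, $h\in G$.\\
$c_{\xi,w}$ & The function $g\mapsto\xi(gw)$, for $w$ in a $K$-module\\
 & and $\xi$ in its dual.
\end{tabular}
\medskip

We shall use four textbook facts.

\smallskip
\noindent(A) (Peter--Weyl, [GW, Section 4.2].) The map
$\xi\otimes w\mapsto c_{\xi,w}$ is a linear isomorphism
$$\bigoplus_{m\geq0}W_{2m+1}^*\otimes W_{2m+1}\longrightarrow\cO.$$
Since $c_{\xi,w}(gh)=c_{\xi,hw}(g)$, it identifies $\cO^G$ with
$\bigoplus_m W_{2m+1}^*\otimes W_{2m+1}^G$.

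\smallskip
\noindent(B) ([Bo, \S6].) For finite $G\leq K$, the quotient $K/G$ is an
affine variety with coordinate ring $\cO^G$. Hence $\cO^G$ separates the
cosets $gG$, and by the Nullstellensatz every unital algebra homomorphism
$\cO^G\to\C$ is evaluation at some $g\in K$.

\smallskip
\noindent(C) ([Bo, \S1.8 and \S6].) If $w\in W_{2m+1}$ has stabilizer
$H$, then $gH\mapsto gw$ is an isomorphism of varieties $K/H\to Kw$. Any
other orbit in the closure of $Kw$ has smaller dimension.

\smallskip
\noindent(D) ([Kl, Part I], [S, Chapter 4].) A finite subgroup of $K$ is
cyclic, dihedral, or isomorphic to $Alt_4$, $Sym_4$ or $Alt_5$, and
isomorphic finite subgroups are conjugate. In particular $Sym_4$ and
$Alt_5$ are maximal among finite subgroups. The zeros of
\begin{gather*}
F_6=xy(x^4-y^4),\qquad F_8=x^8+14x^4y^4+y^8,\\
F_{12}=xy(x^{10}+11x^5y^5-y^{10})
\end{gather*}
on the Riemann sphere $\PP^1$ are the vertices of a regular octahedron, a
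cube and a regular icosahedron, respectively.

\smallskip
The next theorem holds all the information about the $E$-series that
Section 3 requires.

\begin{thm}\label{klein}
Let $F$ be $F_6$, $F_8$ or $F_{12}$, and let $G$ be its stabilizer in $K$.

\noindent(i) $G$ is isomorphic to $Alt_4$, $Sym_4$ or $Alt_5$,
respectively.

\noindent(ii) $N_K(G)$ is isomorphic to $Sym_4$, $Sym_4$ or $Alt_5$,
respectively.

\noindent(iii) The functions $c_{\xi,F}$ generate the algebra $\cO^G$.
\end{thm}

\begin{proof}
A M\"obius transformation is determined by the images of three points. So
a subgroup of $K$ is finite if it preserves a finite subset of $\PP^1$
with at least three elements.

(i) The stabilizer $N$ of the zero set of $F$ is therefore finite. It
contains the rotation group of the polyhedron, and so equals it by (D).
Now $N$ acts on $\C F$ by a linear character with kernel $G$. For
$N\cong Alt_5$ this character is trivial. For $N\cong Sym_4$ it is
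trivial or the sign, according to its value on an element of order $4$.
The image of ${\rm diag}(e^{\pi i/4},e^{-\pi i/4})$ in $K$ is such an
element, and it negates $F_6$ and fixes $F_8$.

(ii) The group $N_K(G)$ permutes the finitely many points of $\PP^1$ that
have a nontrivial stabilizer in $G$. These include the zeros of $F$,
because $|G|>\deg F$. Hence $N_K(G)$ is finite. It contains $N$, so it
equals $N$.

(iii) The discriminant is a $K$-invariant polynomial which is nonzero at
$F$. Thus every form in the closure of $KF$ has distinct zeros, hence a
finite stabilizer, hence an orbit of dimension $3$. By (C), $KF$ is
closed and isomorphic to $K/G$. The coordinate ring of a closed
subvariety of a vector space is generated by the linear functionals
$\xi$, and these pull back to the functions $c_{\xi,F}$.
\end{proof}

\section{Automorphisms and generators of $V^G$}

Recall that $V$ is simple, that is, irreducible as a module over itself,
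and that its weight $0$ subspace is $\C\vv$ [LL]. As a module for
$K=Aut(V)$ and the Virasoro algebra it has the well-known decomposition
(see [DG])
\begin{equation}\label{dec}
V=\bigoplus_{m\geq0}W_{2m+1}\otimes L(1,m^2),
\end{equation}
where $L(1,h)$ is the irreducible Virasoro module of central charge $1$
and highest weight $h$. We regard the elements of $W_{2m+1}$ as the
primary vectors of weight $m^2$. These are the only facts about $V$ that
we use.

\begin{thm}\label{main}
For every finite subgroup $G$ of $K$, restriction induces an isomorphism
$N_K(G)/G\to Aut(V^G)$. In particular, $Aut(V^G)\cong\Z_2$ for
$G\cong Alt_4$, and $Aut(V^G)=1$ for $G\cong Sym_4$ and $G\cong Alt_5$.
\end{thm}

We begin with the lemma of Dong and Mason.

\begin{lem}\label{indep}
Let $\{u^i\}$ and $\{w^j\}$ be two finite, linearly independent families
in $V$. Then the series $Y(u^i,z)w^j$ are linearly independent over $\C$.
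\end{lem}

\begin{proof}
A linear relation has the form $\sum_jY(a^j,z)w^j=0$, with $a^j$ in the
span of the $u^i$, and we must show that each $a^j$ is $0$. Let $b\in V$.
By locality, for large $r$,
$$(z-t)^r\sum_jY(a^j,z)Y(b,t)w^j=(z-t)^rY(b,t)\sum_jY(a^j,z)w^j=0.$$
The sum on the left has only finitely many negative powers of $t$. If it
were nonzero, its lowest term in $t$ would survive multiplication by
$(z-t)^r$. So it is zero, and the relation persists when the $w^j$ are
replaced by the $b_nw^j$. Hence $\sum_jY(a^j,z)Tw^j=0$ for every $T$ in
the associative algebra $E$ generated by the operators $b_n$
($b\in V$, $n\in\Z$).

The $E$-module $V$ is irreducible. Its endomorphisms are scalars, since
they commute with $L(0)$ and so preserve the generating line $\C\vv$. By
Jacobson's density theorem, for each $j$ some $T\in E$ sends $w^j$ to
$\vv$ and the other $w^k$ to $0$. Then $Y(a^j,z)\vv=0$, so $a^j=0$.
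\end{proof}

For a subspace $U$ of $V$, let $\cO(U)\subseteq\cO$ be the span of the
$c_{\xi,u}$ with $u\in U$ and $\xi\in V^*$. Given $u\in V$, choose a
basis $\{u^i\}$ of the finite dimensional space spanned by $Ku$ and write
\begin{equation}\label{exp}
gu=\sum_if_i(g)u^i\qquad(g\in K).
\end{equation}
The functions $f_i$ span $\cO(\C u)$.

\begin{lem}\label{linear}
Let $U$ be a Virasoro submodule of $V$.

\noindent(i) $U$ is determined by $\cO(U)$. Also $\cO(V^G)=\cO^G$ for
$G\leq K$.

\noindent(ii) For each homomorphism $\sigma:U\to V$ of Virasoro modules,
there is a linear functional $\chi$ on $\cO(U)$ with
$\xi(\sigma u)=\chi(c_{\xi,u})$ for all $u\in U$ and $\xi\in V^*$. In the
notation of (\ref{exp}), this says that $\sigma u=\sum_i\chi(f_i)u^i$.
\end{lem}

\begin{proof}
The modules $L(1,m^2)$ are irreducible and pairwise inequivalent, and
their endomorphisms are scalars. So (\ref{dec}) gives
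$$U=\bigoplus_mX_m\otimes L(1,m^2),\qquad
\sigma=\bigoplus_m\sigma_m\otimes1,$$
for some subspaces $X_m\subseteq W_{2m+1}$ and linear maps
$\sigma_m:X_m\to W_{2m+1}$. For $w\in X_m$ and $l\in L(1,m^2)$ we have
$c_{\xi,w\otimes l}=c_{\eta,w}$, where
$\eta=\xi(\,\cdot\otimes l)\in W_{2m+1}^*$. Thus (A) identifies $\cO(U)$
with $\bigoplus_mW_{2m+1}^*\otimes X_m$. This proves (i). For (ii),
define $\chi$ on this direct sum by $\chi(\eta\otimes w)=\eta(\sigma_mw)$.
\end{proof}

The main step is to see that this linear correspondence respects
products.

\begin{lem}\label{mult}
Let $U$ be a subVOA of $V$.

\noindent(i) $\cO(U)$ is a unital subalgebra of $\cO$.

\noindent(ii) If $\sigma:U\to V$ is a homomorphism of VOAs, then the
functional $\chi$ of Lemma \ref{linear} is a unital algebra homomorphism.
\end{lem}

\begin{proof}
Since $K$ and $\sigma$ fix $\vv$, we have $1\in\cO(U)$ and $\chi(1)=1$.
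Let $u,w\in U$, and write $gu=\sum_if_i(g)u^i$ and $gw=\sum_jh_j(g)w^j$
as in (\ref{exp}). It suffices to consider the products $f_ih_j$. From
$g(u_nw)=(gu)_n(gw)$ we get
\begin{equation}\label{prod}
c_{\xi,u_nw}=\sum_{i,j}\xi(u^i_nw^j)\,f_ih_j
\qquad(\xi\in V^*,\ n\in\Z).
\end{equation}

(i) Let $\lambda$ be any linear functional on $\cO$ that vanishes on
$\cO(U)$. Since $u_nw\in U$, applying $\lambda$ to (\ref{prod}) for all
$\xi$ and $n$ gives
$$\sum_{i,j}\lambda(f_ih_j)Y(u^i,z)w^j=0.$$
By Lemma \ref{indep}, $\lambda(f_ih_j)=0$. Therefore $f_ih_j\in\cO(U)$.

(ii) Applying $\chi$ to (\ref{prod}) gives the first equality in
\begin{align*}
\sum_{i,j}\chi(f_ih_j)Y(u^i,z)w^j&=\sigma(Y(u,z)w)=Y(\sigma u,z)\sigma w\\
&=\sum_{i,j}\chi(f_i)\chi(h_j)Y(u^i,z)w^j.
\end{align*}
By Lemma \ref{indep}, $\chi(f_ih_j)=\chi(f_i)\chi(h_j)$.
\end{proof}

By (D) and Theorem \ref{klein}(i), any subgroup of $K$ isomorphic to
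$Alt_4$, $Sym_4$ or $Alt_5$ is conjugate to the stabilizer of $F_6$,
$F_8$ or $F_{12}$. We may therefore assume that it is this stabilizer.

\begin{prop}\label{gen}
Let $G\cong Alt_4$, $Sym_4$ or $Alt_5$, and let $F=F_6$, $F_8$ or
$F_{12}$ accordingly, viewed as a primary vector of weight $9$, $16$ or
$36$. Then $\omega$ and $F$ generate $V^G$.
\end{prop}

\begin{proof}
Let $U\subseteq V^G$ be the subVOA they generate. By Lemma \ref{mult}(i),
$\cO(U)$ is a subalgebra of $\cO^G$, and it contains every $c_{\xi,F}$.
So $\cO(U)=\cO^G$ by Theorem \ref{klein}(iii), and $U=V^G$ by Lemma
\ref{linear}(i).
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Let $\sigma\in Aut(V^G)$. By Lemmas \ref{linear} and \ref{mult}, it is
given by a unital algebra homomorphism $\chi:\cO^G\to\C$. By (B), $\chi$
is evaluation at some $g\in K$. Hence, for all $u\in V^G$,
$$\sigma u=\sum_i\chi(f_i)u^i=\sum_if_i(g)u^i=gu.$$

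If $k\in K$ fixes $V^G$ pointwise, then $f(k)=f(1)$ for all
$f\in\cO(V^G)=\cO^G$, so $k\in G$ by (B). Thus $G$ is the pointwise
stabilizer of $V^G$ in $K$. Since $gV^G=V^G$, it follows that $g$
normalizes $G$. Conversely, $N_K(G)$ preserves $V^G$. So restriction maps
$N_K(G)$ onto $Aut(V^G)$ with kernel $G$. The three particular cases now
follow from Theorem \ref{klein}(i) and (ii).
\end{proof}

\begin{rem}{\rm The generating sets of [DGR] consist of $\omega$ and
three primary vectors, or two when $G\cong Alt_4$. In each of them, the
primary vector of lowest weight spans the $G$-invariant forms of degree
$6$, $8$ or $12$, and so is a nonzero multiple of $F$. Proposition
\ref{gen} therefore implies all the results on generators in that paper.}
\end{rem}

\begin{thebibliography}{CDLR}

\bibitem[Bo]{Bo} A. Borel, {\em Linear Algebraic Groups}, 2nd ed.,
Graduate Texts in Math. 126, Springer, 1991.

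\bibitem[CGH]{CGH} S. Carpi, T. Gaudio and R. Hillier, Classification of
unitary vertex subalgebras and conformal subnets for rank-one lattice
chiral CFT models, arXiv:1810.10459.

\bibitem[CDLR]{CDLR} Z. Cui, C. Dong, B. Li and L. Ren, Automorphisms of
the fixed point vertex operator algebra $(V^\natural)^{\mathbb M}$,
arXiv:2612.48604.

\bibitem[DG]{DG} C. Dong and R. L. Griess Jr., Rank one lattice type
vertex operator algebras and their automorphism groups, {\em J. Algebra}
{\bf 208} (1998), 262--275.

\bibitem[DGR]{DGR} C. Dong, R. L. Griess Jr. and A. Ryba, Rank one
lattice type vertex operator algebras and their automorphism groups, II:
E-series, {\em J. Algebra} {\bf 217} (1999), 701--710;
arXiv:math/9809022.

\bibitem[DJ]{DJ} C. Dong and C. Jiang, A characterization of the vertex
operator algebra $V_{L_2}^{A_4}$, arXiv:1310.7236.

\bibitem[DM]{DM} C. Dong and G. Mason, On quantum Galois theory,
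{\em Duke Math. J.} {\bf 86} (1997), 305--321.

\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky and A. Meurman, {\em Vertex
Operator Algebras and the Monster}, Academic Press, 1988.

\bibitem[GW]{GW} R. Goodman and N. R. Wallach, {\em Symmetry,
Representations, and Invariants}, Graduate Texts in Math. 255, Springer,
2009.

\bibitem[Kl]{Kl} F. Klein, {\em Vorlesungen \"uber das Ikosaeder},
Teubner, 1884.

\bibitem[LL]{LL} J. Lepowsky and H. Li, {\em Introduction to Vertex
Operator Algebras and Their Representations}, Birkh\"auser, 2004.

\bibitem[M]{M} R. McRae, On the tensor structure of modules for compact
orbifold vertex operator algebras, {\em Math. Z.} {\bf 296} (2020),
409--452.

\bibitem[S]{S} T. A. Springer, {\em Invariant Theory}, Lecture Notes in
Math. 585, Springer, 1977.

\bibitem[X]{X} S. Xu, Classification of strongly rational vertex operator
algebras with central and effective central charge one,
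arXiv:2609.29489.

\end{thebibliography}
\end{document}
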